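\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}
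\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Failure of the representation conjecture]{On the failure of the representation conjecture\\ for utility maximization with random endowment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dual optimizer $\hQ\in(L^\infty)^*$ of \cite{CSW01} in an elliptic diffusion market, with a bounded, locally Lipschitz European endowment. Suppose that marginal utility grows at most polynomially at zero. We prove that the regular part of $\hQ$ can be the terminal value of a local martingale deflator only if the payoff solves an overdetermined first-order system. If the market price of risk is bounded away from zero, this excludes every non-constant claim on the non-traded factors. For power and logarithmic utility in local volatility models, it excludes every non-replicable claim. In these cases, for every horizon and every initial wealth, $\hQ$ has a singular part and marginal utility-based prices are not unique. In particular, the main theorem of \cite{GLY16} does not hold. The growth condition is sharp.
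\end{abstract}

\maketitle

\section{Introduction}

\noindent Duality solves an optimal investment problem by finding the state prices that support the optimal wealth. This paper is about the nature of these state prices when the investor has a utility function $U$ on $\RR_+$ and receives an endowment that cannot be hedged.

\vspace{2mm}

Without endowment, Kramkov and Schachermayer \cite{KS99} find the dual optimizer among supermartingale deflators. For a bounded endowment $e_T$, Cvitani\'c, Schachermayer and Wang \cite{CSW01} solve
\begin{equation}\label{dual}
v(y):=\inf_{Q\in\cD}\left\{\EE\left[V\left(y\frac{dQ^r}{d\PP}\right)\right]+y\langle Q,e_T\rangle\right\},\qquad y>0.
\end{equation}
Here $V$ is the conjugate of $U$, the set $\cD$ consists of finitely additive pricing measures, and $Q^r$ is the regular part of $Q$. Two questions arise about a minimizer $\hQ$. The first is whether $\hQ$ is countably additive, that is, a martingale measure. The second asks for less, and is called the \emph{representation conjecture} in \cite{GLY16}: is $d\hQ^r/d\PP$ the terminal value of a local martingale deflator?

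\vspace{2mm}

For $e_T=0$, the conjecture can fail in the presence of jumps \cite{KS99}. It holds for It\^o processes \cite{KZ03} and for all continuous prices \cite{LZ07}. Kramkov and Weston \cite{KW16} obtain a martingale measure under a Muckenhoupt condition. By \cite{HKS05}, the martingale property is what makes the marginal utility-based prices of Davis \cite{Dav97} unique.

For non-replicable $e_T$, Larsen, Soner and \v{Z}itkovi\'c \cite{LSZ16} discovered that a singular part can occur in simple models. Consider a Black--Scholes stock, power utility and $e_T=\varphi(W_T)$, with an independent Brownian motion $W$. Their Proposition 2.4, which they deduce from a semimartingale result, gives a singular part for large $y$. It gives one for all $y$ if $U'(e_T-\inf\varphi)$ is integrable, a condition which excludes puts and call spreads. The consequences for pricing are studied in \cite{LSZ20}. These results leave room for a strict local martingale, and the main theorem of Gu, Lin and Yang \cite{GLY16} asserts that the representation conjecture is true in every Brownian filtration.

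\vspace{2mm}

We show that in the standard Brownian models the opposite is true. For a market price of risk bounded away from zero, our results include the following statement.

\vspace{2mm}

\emph{Let a power or logarithmic investor hold a bounded Lipschitz European claim. Suppose that the claim is written on the non-traded factors, or that the stocks follow a local volatility model. Then, whatever the horizon and the initial wealth, the representation conjecture holds if and only if the claim is replicable.}

\vspace{2mm}

Thus both questions have a negative answer for all non-replicable claims of this kind. This is Theorem \ref{thm:failure}. It follows from Theorem \ref{thm:main}, a rigidity theorem for elliptic diffusion markets, which applies whenever $U'$ grows at most polynomially at zero. Theorem \ref{thm:sharp} shows that this is the exact threshold: for \emph{every} utility function beyond it, the conjecture holds for claims on an independent factor that attain their infimum.

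\vspace{2mm}

The proof starts from an observation in \cite{LSZ16,Wes16}: an unspanned endowment imposes an implicit borrowing limit. Near maturity, the surplus over this limit can be as small as $\exp(-\chi^2/(2(T-t)))$. We determine the marginal value of such a surplus, up to a power of $T-t$, in terms of a deterministic control problem. This estimate yields a band of values, lying above the terminal marginal utility, from which a local martingale deflator would be unlikely to escape before maturity. Hence the deflator can never enter the band. A Girsanov argument in the spirit of the support theorem \cite{SV72} then forces the payoff to solve a first-order system.

\vspace{2mm}

Section 2 describes the model and Section 3 states the results. Section 4 proves the rigidity theorem, and Section 5 proves the other two theorems. A fact about $(L^\infty)^*$ is left to the appendix.

\section{Formulation of the problem}

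\noindent Let $(B,W)$ be a Brownian motion in $\RR^d\times\RR^k$, $d,k\geq1$, with augmented natural filtration $(\cF_t)_{0\le t\le T}$. The state $\xi_t=(s_t,\eta_t)\in\RR^d\times\RR^k$ consists of log-prices and non-traded factors. It starts from a deterministic point and solves
\[
d\xi_t=b(\xi_t)\,dt+\Sigma(\xi_t)\begin{pmatrix}d\beta_t\\ dW_t\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\sigma&0\\ \alpha&\varsigma\end{pmatrix},\qquad
d\beta_t=dB_t+\lambda(\xi_t)\,dt.
\]
For $i\le d$ we take $b^i=-\frac12|\sigma^i|^2$, where $\sigma^i$ is the $i$-th row of $\sigma$. The bond is constant, and the stocks $S^i=\exp(s^i)$ satisfy $dS^i=S^i\sigma^i\cdot d\beta$. Points of the state space are written $z=(s,\eta)$.

\begin{assumption}\label{a:market}
The functions $b,\lambda,\Sigma$ are bounded and Lipschitz, and $\Sigma$ has a bounded inverse.
\end{assumption}

Put $Z:=\mathcal{E}(-\int\lambda(\xi)\cdot dB)$ and $d\QQ:=Z_T\,d\PP$. Then $(\beta,W)$ is a $\QQ$-Brownian motion, so $\QQ$ belongs to the set $\cM$ of equivalent local martingale measures. Integrals with respect to $S$ are the same as integrals with respect to $\beta$. A strategy $H$ is admissible if $H\cdot S$ is bounded below by a constant. The endowment is $e_T=\varphi(\xi_T)$, and we set
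\[
\varphi_*(s):=\inf_{\eta}\varphi(s,\eta),\qquad g(s,\eta):=\varphi(s,\eta)-\varphi_*(s)\ge0 .
\]

\begin{assumption}\label{a:claim}
The functions $\varphi$ and $\varphi_*$ are bounded and locally Lipschitz. Moreover, $\varphi_*(s_T)=\pi+(H^*\cdot S)_T$ for a constant $\pi$ and a bounded integral $H^*\cdot S$.
\end{assumption}

The second requirement is trivial if $\varphi$ depends only on $\eta$. It also holds if $\sigma$ depends only on $s$, since $s_T$ is then a functional of $\beta$ and It\^o's representation theorem applies under $\QQ$.

\begin{assumption}\label{a:utility}
The function $U:(0,\infty)\to\RR$ is strictly increasing and strictly concave, with a locally Lipschitz derivative. It satisfies $U'(0)=\infty$, $U'(\infty)=0$, $U(\infty)>0$ and $\limsup_{x\to\infty}xU'(x)/U(x)<1$.
\end{assumption}

These three assumptions are in force throughout. We put $U=-\infty$ on $(-\infty,0]$ and $I:=(U')^{-1}$. The elasticity condition provides $q\in(0,1)$ with
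\begin{equation}\label{ae}
xU'(x)\le Cx^q,\qquad x\ge1.
\end{equation}
Let $\cX(1)$ be the set of non-negative processes $1+H\cdot S$. Let $\cY(1)$ be the set of non-negative c\`adl\`ag processes $Y$ with $Y_0=1$ such that $XY$ is a supermartingale for every $X\in\cX(1)$. As $\lambda$ is bounded, H\"older's inequality gives, for every non-negative wealth process $X$ and every event $E$,
\begin{equation}\label{holder}
\EE[X_T^q\one_E|\cF_t]\le X_t^q\,\EE\big[(Z_t/Z_T)^{q/(1-q)}\one_E\big|\cF_t\big]^{1-q}\le CX_t^q\,\PP(E|\cF_t)^{(1-q)/2}.
\end{equation}
In particular, the primal value
\[
u(x):=\sup_{H\text{ admissible}}\EE\big[U\big(x+(H\cdot S)_T+e_T\big)\big]
\]
is less than $\infty$. Put $x_0:=\inf\{x:u(x)>-\infty\}$.

The dual domain $\cD$ is the set of positive $Q\in(L^\infty)^*$ of norm one that are non-positive on all bounded random variables dominated by some admissible $(H\cdot S)_T$. We write $Q=Q^r+Q^s$ for the Yosida--Hewitt decomposition. Pairings with unbounded non-negative variables are defined by truncation. A \emph{dual optimizer at $x$} is a minimizer in \eqref{dual} for some $y>0$ with $u(x)=v(y)+xy$.

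\begin{theorem}[{\cite[Theorem 3.1 and Lemma 4.4]{CSW01}, as corrected in \cite{CSW17}}]
For $x>x_0$ there exist an optimal admissible strategy $\widehat H$ and a dual optimizer. The optimal wealth $\hc:=x+(\widehat H\cdot S)_T+e_T$ is strictly positive, and every dual optimizer $\hQ$ at $x$, with its multiplier $y$, satisfies
\begin{equation}\label{foc}
y\frac{d\hQ^r}{d\PP}=U'(\hc),\qquad \langle\hQ^r,\hc\rangle=\langle\hQ,\hc\rangle=x+\langle\hQ,e_T\rangle .
\end{equation}
\end{theorem}

We define the optimal \emph{surplus} by
\begin{equation}\label{surplus}
X:=x+\pi+(\widehat H+H^*)\cdot S,\qquad\text{so that}\qquad \hc=X_T+g(\xi_T).
\end{equation}
Lemma \ref{l:edge} below shows that $X\ge0$. This is the implicit borrowing limit.

\section{The representation conjecture revisited}

\begin{definition}
A dual optimizer $\hQ$ is \emph{representable} if $d\hQ^r/d\PP$ is the terminal value of a local martingale in $\cY(1)$.
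\end{definition}

A countably additive dual optimizer lies in $\cM$, and is represented by its density process. The condition on $U$ that governs representability is the following one. It holds whenever relative risk aversion is bounded near zero.

\begin{assumption}\label{a:poly}
There are $C,p>0$ such that $U'(x)\le Cx^{-p}$ for $0<x\le1$.
\end{assumption}

The obstruction is expressed through the paths of the state that are driven by traded noise alone.

\begin{definition}
A \emph{traded curve} is a solution $\gamma:[0,1]\to\RR^{d+k}$ of $\dot\gamma=\Sigma(\gamma)\binom{a}{0}$, with a control $a\in L^1([0,1];\RR^d)$. Its \emph{length} is $\int_0^1|a|$, and its \emph{gain} is $G(\theta):=\int_0^\theta\lambda(\gamma)\cdot a$.
\end{definition}

After a change of parameter, $|a|$ is constant and equal to the length. Sub-arcs and reversals of traded curves are traded curves, and reversal changes the sign of $G(1)$. Let
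\[
A:=\{s\in\RR^d:\ \varphi(s,\cdot)\text{ is not constant}\}.
\]
This set is open. Our main result is the following.

\begin{theorem}\label{thm:main}
Let Assumption \ref{a:poly} hold, and suppose that for some $x>x_0$ some dual optimizer is representable. Then there is a continuous $f:A\to\RR$ such that $F(s,\eta):=f(s)+\varphi(s,\eta)$ is non-negative and has the following property. Every traded curve $\gamma$ in $A\times\RR^k$ with $F(\gamma(0))>0$ satisfies $F(\gamma(1))>0$ and
\begin{equation}\label{transport}
U'\big(F(\gamma(1))\big)=U'\big(F(\gamma(0))\big)\,e^{-G(1)} .
\end{equation}
\end{theorem}

For smooth data, \eqref{transport} reads
\[
\sigma^\top\nabla_sF+\alpha^\top\nabla_\eta F=-\frac{U'(F)}{U''(F)}\,\lambda\qquad\text{on }\{F>0\}.
\]
These are $d$ equations in $d+k$ variables, for one unknown function $f$ of $d$ variables. In the usual models they have no solution.

\begin{theorem}\label{thm:failure}
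Let Assumption \ref{a:poly} hold and let $\inf|\lambda|>0$. Suppose that
\begin{enumerate}[\rm(a)]
\item $\varphi$ depends only on $\eta$; or
\item $\sigma$ and $\lambda$ depend only on $s$, and $U'(x+1)/U'(x)\to1$ as $x\to\infty$.
\end{enumerate}
Then, for every $x>x_0$ and every dual optimizer $\hQ$ at $x$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\hQ$ is representable;
\item $X_T>0$ almost surely;
\item $\varphi$ does not depend on $\eta$.
\end{enumerate}
If $\varphi$ depends on $\eta$, then $\hQ^s\neq0$, and some indicator claim has a non-degenerate interval of Davis prices.
\end{theorem}

Here a \emph{Davis price} of a bounded claim is a price at which no position in the claim, long or short, raises the maximal expected utility above $u(x)$. Power and logarithmic utilities satisfy all our conditions on $U$, after adding a constant. Case (a) allows stochastic volatility, stochastic drift and correlation. Case (b) allows general factor dynamics and payoffs. By (ii), the holder of a non-replicable claim exhausts the borrowing limit with positive probability, however large the initial wealth.

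\begin{theorem}\label{thm:sharp}
Let $\eta=W$, and let $\varphi$ depend only on $\eta$ and attain its infimum. If Assumption \ref{a:poly} fails, then every dual optimizer at every $x>x_0$ is representable. Consequently, if $\varphi$ is not constant and $\inf|\lambda|>0$, a dual optimizer is representable if and only if
\[
\limsup_{x\downarrow0}\frac{\log U'(x)}{\log(1/x)}=\infty .
\]
\end{theorem}

\begin{remark}\label{r:gly}
Take $dS=S(dB+dt)$, $U=\log$ and $e_T=W_T^+\wedge1$. All hypotheses of the main theorem of \cite{GLY16} hold, but by Theorem \ref{thm:failure} its conclusion fails for every $x>0$. The step we cannot justify is in Section 4.2 there, where a conditional expectation under a finitely additive measure is taken to be a random variable. This is a Radon--Nikod\'ym property, which such measures lack in general. Remark \ref{r:jump} shows that in this example the optimal deflator is a local martingale on $[0,T)$ and jumps down at $T$ with positive probability.
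\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm:sharp} extends to correlated factors, or whether the local martingale it provides is a true martingale.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\noindent The proof has three steps, one in each subsection. For $t<T$ we always write
\[
\tau:=T-t,\qquad \eps:=\tau^{1/3}.
\]
Note that $e^{-\eps^2/(C\tau)}$ tends to zero faster than any power of $\tau$. The letter $C$ denotes deterministic constants that do not depend on $t$. The phrase ``$t$ close to $T$'' always refers to a deterministic neighbourhood of $T$.

\subsection{The surplus and its lower edge}
This step uses neither Assumption \ref{a:poly} nor representability. We begin with a standard estimate for the state under a large drift.

\begin{lemma}\label{l:track}
Let $\QQ'\ll\QQ$ agree with $\QQ$ on $\cF_t$. Suppose that $(\beta',W'):=(\beta,W)-\int_t^\cdot\bar a$ is a $\QQ'$-Brownian motion on $[t,T]$, where $\bar a=(\bar a^1,\bar a^2)$ is predictable. Define pathwise
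\[
\bar\gamma=\xi_t+\int_t^\cdot\Sigma(\bar\gamma)\bar a,\qquad \bar G=\int_t^\cdot\lambda(\bar\gamma)\cdot\bar a^1,\qquad \Lambda=\int_t^T|\bar a| .
\]
There is a random variable $N\ge0$, with $\QQ'(N>\tau+w|\cF_t)\le Ce^{-w^2/(C\tau)}$ for $w>0$, such that on $[t,T]$
\[
|\xi-\bar\gamma|+|\log(Z_t/Z)-\bar G|\le Ce^{C\Lambda}N,\qquad |\log(Z_t/Z)|\le C(\Lambda+N).
\]
The constants depend only on the coefficients and on $T$.
\end{lemma}

\begin{proof}
Take $N:=\tau+\sup|\int_t^\cdot\Sigma(\xi)\,d(\beta',W')|+\sup|\int_t^\cdot\lambda(\xi)\cdot d\beta'|$. The tail bound is Bernstein's inequality. We have $|\xi-\bar\gamma|\le CN+C\int_t^\cdot|\xi-\bar\gamma||\bar a|$, so Gronwall's lemma bounds $|\xi-\bar\gamma|$. The remaining bounds follow from
\[
\log(Z_t/Z)=\int_t^\cdot\lambda(\xi)\cdot\bar a^1+\int_t^\cdot\lambda(\xi)\cdot d\beta'-\frac12\int_t^\cdot|\lambda(\xi)|^2 .\qedhere
\]
\end{proof}

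For a bounded deterministic control $a=(a^1,a^2):[0,1]\to\RR^{d+k}$, let $\QQ^{a,t}\sim\QQ$ be the Girsanov transform with drift $\bar a_{t+\theta\tau}=a(\theta)/\tau$ on $[t,T]$. For traded curves, $a^2=0$. Let $\dot\gamma=\Sigma(\gamma)a$ and $G=\int_0^\cdot\lambda(\gamma)\cdot a^1$, and put
\[
\Omega_\delta:=\big\{|\xi_{t+\theta\tau}-\gamma(\theta)|+|\log(Z_t/Z_{t+\theta\tau})-G(\theta)|<\delta\ \text{ for all }\theta\in[0,1]\big\}.
\]
Curves and gains depend continuously on the starting point. Hence, given $\delta>0$, for all small $\delta'>0$ and all $t$ close to $T$,
\begin{equation}\label{steer}
\QQ^{a,t}(\Omega_\delta|\cF_t)\ge1-\eps\qquad\text{on }\{|\xi_t-\gamma(0)|<\delta'\}.
\end{equation}
Since $\Sigma^{-1}$ is bounded, a point of the support of $\xi_T$ can be joined to any other point by such a curve. By \eqref{steer} and path continuity, $\xi_T$ has full support.

\begin{lemma}\label{l:edge}
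Let $X$ be a constant plus an admissible integral, with $X_T+g(\xi_T)\ge0$. Define
\[
m(z):=\lim_{\delta\downarrow0}\ \essinf_{\{|\xi_T-z|<\delta\}}X_T\in(-\infty,\infty].
\]
Then $m$ is lower semicontinuous and finite on a dense set. It depends only on $s$, and $m\ge0$. Moreover, $X\ge0$.
\end{lemma}

\begin{proof}
Semicontinuity is immediate. A countable covering gives $X_T\ge m(\xi_T)$ a.s., so $m$ is finite on a dense set.

To show that $m$ does not depend on $\eta$, we may add a constant and assume $X\ge0$. Let $z=(s,\eta)$, $z'=(s,\eta')$, $m(z)<l<l'$ and $\delta>0$. Join $z$ to $z'$ by a control of the form $a=(0,a^2)$, and take $\delta'$ as in \eqref{steer}. By path continuity, $\{X_t<l,\ |\xi_t-z|<\delta'\}$ has positive probability for $t$ close to $T$. Under $\QQ^{a,t}$ the process $\beta$ is still a Brownian motion, so $X$ is a supermartingale. On the above event,
\[
\QQ^{a,t}\big(X_T<l',\ |\xi_T-z'|<\delta\,\big|\,\cF_t\big)\ge1-l/l'-\eps>0 .
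\]
It follows that $m(z')\le m(z)$, and equality holds by symmetry.

Return to the original $X$. By continuity of $g$, we have $m(s)\ge-g(s,\eta)$ for all $\eta$. Thus $m\ge0$ and $X_T\ge0$. As $X$ is a $\QQ$-supermartingale, $X\ge0$.
\end{proof}

The lemma shows that $x_0=-\pi$. It also shows that $-g(\xi_T)$, and hence $e_T$, can be replicated by a bounded wealth process only if $g\equiv0$. So condition (iii) of Theorem \ref{thm:failure} says exactly that $e_T$ is replicable.

From now on, $X$ is the surplus \eqref{surplus}. For $e_T=0$, the next result recovers the local martingale property in \cite{LZ07}; see also \cite{KW16} and \cite[Section 5.2]{GLY16}.

\begin{proposition}\label{p:deflator}
Let $\hQ$ be a dual optimizer with multiplier $y$. There is $Y\in y\cY(1)$ with $Y_T=U'(\hc)$. For every such $Y$, the product $XY$ is a martingale, and $Y$ is a martingale up to each of the times $\inf\{t:X_t\le1/j\}\wedge T$, $j\ge1$.
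\end{proposition}

\begin{proof}
By \cite[Proposition 3.1]{KS99}, a non-negative $h$ with $\EE[hX'_T]\le1$ for all $X'\in\cX(1)$ is dominated by the terminal value of an element of $\cY(1)$. This applies to $h=d\hQ^r/d\PP$. Lowering the terminal value to $h$ keeps the process in $\cY(1)$, which proves existence.

By \eqref{foc}, $\langle\hQ^s,\hc\rangle=0$. Since $0\le g(\xi_T)\le\hc$, also $\langle\hQ^s,g(\xi_T)\rangle=0$. Therefore
\[
\langle\hQ^r,X_T\rangle=x+\langle\hQ,e_T\rangle-\langle\hQ,g(\xi_T)\rangle=x+\pi=X_0 .
\]
The supermartingale $XY$ thus has constant expectation. If $X_0>1/j$, then $X-1/j$ is a non-negative wealth process up to the stated time. Up to that time, $Y/j=XY-(X-1/j)Y$ is both a submartingale and a supermartingale.
\end{proof}

\subsection{The deflator near maturity}
In the rest of this section, we assume the hypotheses of Theorem \ref{thm:main}. We may then take the process $Y$ of Proposition \ref{p:deflator} to be a local martingale. It is continuous and strictly positive, so $dY=Y(\zeta\cdot dB+\nu\cdot dW)$ for some predictable $\zeta,\nu$. The process $Y\mathcal{E}(\int\psi\cdot d\beta)$ is a supermartingale for every bounded predictable $\psi$, which forces $\zeta=-\lambda(\xi)$. Hence
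\begin{equation}\label{dyn}
d(Y/Z)=(Y/Z)\,\nu\cdot dW,\qquad Y_T=U'\big(X_T+g(\xi_T)\big).
\end{equation}

Let $l>0$, and let $\rho\in[t,T]$ be a stopping time such that $X\ge l$ on $[t,\rho]$ whenever $X_t>l$. On this event, the local martingale $(X-l)Y$ lies between $0$ and the martingale $XY$ on $[t,\rho]$. Therefore
\begin{equation}\label{num}
(X_t-l)Y_t=\EE[(X_\rho-l)Y_\rho|\cF_t]\qquad\text{on }\{X_t>l\}.
\end{equation}

\begin{lemma}\label{l:crude}
For $\delta>0$ there is $C_\delta$ such that, almost surely, $Y_t\le C_\delta X_t^{q-1}$ whenever $X_t\ge\delta$.
\end{lemma}

\begin{proof}
Use \eqref{num} with $l=\delta/4$, stopping when $X$ hits $l$. On $\{X_t>\delta/2\}$, \eqref{ae} and \eqref{holder} give
\[
\tfrac12X_tY_t\le\EE\big[X_TU'(X_T)\one_{\{X_T\ge l\}}\big|\cF_t\big]\le C_\delta X_t^q .
\]
By path continuity this holds for all $t$ simultaneously.
\end{proof}

We measure small values of the surplus on the scale
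\[
\chi_t:=\big(2\tau\log^+(1/X_t)\big)^{1/2}\in[0,\infty],\qquad t<T.
\]
The next lemma says that a displacement of $\beta$ shorter than $\chi_t$ does not restore the surplus.

\begin{lemma}\label{l:poor}
For $t$ close to $T$, every $\chi\ge\eps$ and every traded control with $|a|\le\chi-\eps$,
\[
\QQ^{a,t}(X_T>\eps|\cF_t)\le2\eps\qquad\text{on }\{\chi_t\ge\chi\}.
\]
\end{lemma}

\begin{proof}
Let $D$ be the density process of $\QQ^{a,t}$ with respect to $\QQ$. Under $\QQ^{a,t}$, given $\cF_t$, the variable $\log D_T$ is Gaussian. Its variance is at most $(\chi-\eps)^2/\tau$, and its mean is half its variance. Except with probability $e^{-\eps^2/(2\tau)}$, therefore,
\[
\log D_T\le\frac{(\chi-\eps)^2}{2\tau}+\frac{(\chi-\eps)\eps}{\tau}=\frac{\chi^2-\eps^2}{2\tau}.
\]
As $X/D$ is a $\QQ^{a,t}$-supermartingale, $X_T\le X_tD_T/\eps$ except with probability $\eps$. If $\chi_t\ge\chi$, the two bounds give $X_T\le\eps^{-1}e^{-\eps^2/(2\tau)}\le\eps$.
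\end{proof}

Fix $z_0$ with $g(z_0)>0$, and $R>0$ such that $g>0$ on $\mathbb{B}:=\{|z-z_0|\le3R\}$. Extend $U'\circ g$ from $\mathbb{B}$ to a Lipschitz function $\kappa$ on $\RR^{d+k}$ that is bounded and bounded away from zero. By \eqref{dyn}, on $\{\xi_T\in\mathbb{B}\}$ we have
\begin{equation}\label{term}
\kappa(\xi_T)-CX_T\le Y_T\le\kappa(\xi_T).
\end{equation}
For $0\le\chi\le2$ define
\[
K(\chi,z):=\sup\big\{\kappa(\gamma(1))\,e^{G(1)}:\ \gamma\text{ is a traded curve from $z$ of length at most }\chi\big\}.
\]
Then $K(0,\cdot)=\kappa$, and $K$ is non-decreasing in $\chi$. It is Lipschitz in $z$ by Gronwall's lemma, and in $\chi$ because curves can be truncated. The function $K$ describes the marginal value of a small surplus.

\begin{proposition}\label{p:two}
There are $r>0$ and $C$ such that, almost surely, for all $t<T$ close to $T$ with $|\xi_t-z_0|<R$,
\begin{align}
Y_t&\le K(\chi_t,\xi_t)+C\eps&&\text{if }\chi_t\le r,\label{upper}\\
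Y_t&\ge K(\chi_t\wedge r,\xi_t)-C\eps&&\text{if }\chi_t\ge2\eps.\label{lower}
\end{align}
\end{proposition}

\begin{proof}
The coefficients are bounded, so $\PP(|\xi_T-\xi_t|>2R\,|\cF_t)\le Ce^{-c_0/\tau}$ for some $c_0>0$. Choose $r\in(0,1/2]$ with
\begin{equation}\label{choice}
2r\|\Sigma\|_\infty\le R,\qquad 2(1+p)r^2<c_0 .
\end{equation}
We work on $\{|\xi_t-z_0|<R\}$, with deterministic $t$ and $\chi\in(0,2r]$. It suffices to prove, with $C$ independent of $\chi$, that
\[
Y_t\le K(\chi,\xi_t)+C\eps\ \text{ on }\{\chi_t<\chi\},\qquad Y_t\ge K(\chi,\xi_t)-C\eps\ \text{ on }\{\chi_t>\chi\}\text{ if }\chi\ge\eps .
\]
The proposition then follows by taking rational $t,\chi$ and using path continuity.

\vspace{1mm}
\emph{The lower bound.} Let $\gamma$ be the traded curve from $\xi_t$ with a deterministic control satisfying $|a|\le\chi-\eps$. Under $\QQ^{a,t}$ the process $W$ is a Brownian motion, so $Y/Z$ is a supermartingale by \eqref{dyn}. By Lemmas \ref{l:track} and \ref{l:poor}, with conditional probability at least $1-3\eps$,
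\[
X_T\le\eps,\qquad|\xi_T-\gamma(1)|+|\log(Z_t/Z_T)-G(1)|\le C\eps .
\]
On this event $\xi_T\in\mathbb{B}$, by \eqref{choice}. Thus \eqref{term} gives
\[
Y_t\ge\EE^{\QQ^{a,t}}[Y_TZ_t/Z_T|\cF_t]\ge\kappa(\gamma(1))e^{G(1)}-C\eps .
\]
Taking the supremum over a countable $L^1$-dense set of controls, we get $Y_t\ge K(\chi-\eps,\xi_t)-C\eps$. This suffices, as $K$ is Lipschitz.

\vspace{1mm}
\emph{The upper bound.} Put $l:=\frac12e^{-\chi^2/(2\tau)}$, so that $X_t>2l$. By Lemma \ref{l:crude} there is $x^*\ge1$ such that $Y\le\inf\kappa$ whenever $X\ge x^*$. We may thus assume $X_t<x^*$. Let $\rho$ be the first time after $t$ at which $X\in\{l,x^*\}$, or $T$ if there is none. We use $X-l$ as num\'eraire and set
\[
D:=\frac{X_{\cdot\wedge\rho}-l}{X_t-l}\le\frac{x^*}{l},\qquad d\QQ':=D_T\,d\QQ,
\]
with $D=1$ outside the $\cF_t$-event under consideration. By \eqref{num},
\begin{equation}\label{repr}
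Y_t=\EE[D_TY_\rho|\cF_t]=\EE^{\QQ'}[Y_\rho Z_t/Z_\rho|\cF_t].
\end{equation}

Under $\QQ'$, the process $D$ stays positive and $dD=D\,\bar a\cdot d\beta$ for a predictable $\bar a$. By Girsanov's theorem, Lemma \ref{l:track} applies with the drift $(\bar a,0)$, and
\[
\int_t^\cdot\bar a\cdot d\beta'+\frac12\int_t^\cdot|\bar a|^2=\log D\le\log(2x^*)+\frac{\chi^2}{2\tau}.
\]
Let $w\ge\eps$. If $\Lambda>\chi+w$, then $\int_t^\cdot|\bar a|^2$ reaches the value $(\chi+w)^2/\tau$, by the Cauchy--Schwarz inequality. For $t$ close to $T$ we have $\log(2x^*)\le\eps^2/(4\tau)$, so at that moment $\int_t^\cdot\bar a\cdot d\beta'\le-w(\chi+w)/(4\tau)$. Bernstein's inequality yields
\[
\QQ'(\Lambda>\chi+w|\cF_t)\le e^{-w^2/(32\tau)},\qquad w\ge\eps .
\]
Together with Lemma \ref{l:track}, this shows that $\EE^{\QQ'}[(Z_t/Z_\rho)^2|\cF_t]\le C$. It also shows that $\{\Lambda\le\chi+\eps,\ N\le\eps\}$ has conditional probability at least $1-\eps^2$. On this event, $\bar\gamma$ restricted to $[t,\rho]$ is a traded curve of length at most $\chi+\eps$, so $\kappa(\xi_\rho)Z_t/Z_\rho\le K(\chi+\eps,\xi_t)+C\eps$. Using the Cauchy--Schwarz inequality on the complement, we obtain
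\begin{equation}\label{near}
\EE^{\QQ'}[\kappa(\xi_\rho)Z_t/Z_\rho|\cF_t]\le K(\chi,\xi_t)+C\eps .
\end{equation}

Under $\QQ'$, either $X_\rho=x^*$, or $\rho=T$ and $X_T>l$. By \eqref{term}, $Y_\rho\le\kappa(\xi_\rho)$ outside the event $E:=\{\rho=T,\ \xi_T\notin\mathbb{B}\}$. The contribution of $E$ to \eqref{repr} is at most
\[
\frac{x^*}{l}\,U'(l)\,\PP(\xi_T\notin\mathbb{B}|\cF_t)\le Cl^{-1-p}e^{-c_0/\tau}\le Ce^{(2(1+p)r^2-c_0)/\tau}\le C\eps .
\]
This is the only use of Assumption \ref{a:poly}. Adding \eqref{near} completes the proof.
\end{proof}

We now show that the deflator must avoid the open band
\[
\cO:=\{(z,l):\ |z-z_0|<R,\ \ \kappa(z)<l<K(r,z)\}.
\]

\begin{proposition}\label{p:band}
For every compact $\cK\subset\cO$ there is $t_*<T$ such that, almost surely, $(\xi_t,Y_t)\notin\cK$ for all $t\in[t_*,T]$.
\end{proposition}

\begin{proof}
All expectations in this proof are taken under $\QQ$. Choose $\delta>0$ such that the closed $\delta$-neighbourhood $\cK'$ of $\cK$ lies in $\cO$. Suppose that $t<T$ is close to $T$ and $(\xi_t,Y_t)\in\cK'$. Then \eqref{lower} excludes $\chi_t\ge r$, and \eqref{upper} bounds $\chi_t$ from below by a positive constant. Both inequalities therefore apply:
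\begin{equation}\label{tied}
\chi_t<r,\qquad|Y_t-K(\chi_t,\xi_t)|\le C\eps .
\end{equation}

Put $t_n:=T-n^{-3}$, so that $\eps\le1/n$ on $[t_n,T)$, and fix a large $n_0$. Let $\rho_0$ be the first time in $[t_{n_0},T]$ at which $(\xi,Y)\in\cK$. Let $\rho_1$ be the first later time at which $(\xi,Y)$ is at distance $\delta$ from $(\xi_{\rho_0},Y_{\rho_0})$. Each is set to $T$ if there is no such time. By \eqref{term}, $(\xi_T,Y_T)\notin\cO$. Hence $E:=\{\rho_0<T\}$ is the event that $\cK$ is visited, and
\begin{equation}\label{leave}
|\xi_{\rho_1}-\xi_{\rho_0}|^2+|Y_{\rho_1}-Y_{\rho_0}|^2=\delta^2\one_E .
\end{equation}
The $\QQ$-drift of $Y$ is $Y|\lambda(\xi)|^2$, which is bounded on $\cK'$. Thus
\[
M:=\int_0^\cdot\one_{(\rho_0,\rho_1]}\big(dY-Y|\lambda(\xi)|^2dt\big)
\]
is a bounded continuous $\QQ$-martingale.

Let $n\ge n_0$ and let $\vartheta$ be a stopping time with values in $[t_n,t_{n+1}]$. Put
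\[
\vartheta_0:=(\vartheta\vee\rho_0)\wedge t_{n+1},\qquad \vartheta_1:=(\rho_1\wedge t_{n+1})\vee\vartheta_0 .
\]
Then $M_{t_{n+1}}-M_\vartheta$ differs from $Y_{\vartheta_1}-Y_{\vartheta_0}$ by at most $Cn^{-4}$. On $\{\vartheta_0<\vartheta_1\}$, \eqref{tied} holds at both times. Since $X$ is a supermartingale, $X_{\vartheta_1}\le nX_{\vartheta_0}$ except with conditional probability $1/n$. In that case, on $\{\vartheta_0<\vartheta_1\}$,
\[
\chi_{\vartheta_1}\ge\Big(\frac n{n+1}\Big)^{3/2}\chi_{\vartheta_0}-\big(2n^{-3}\log n\big)^{1/2}\ge\chi_{\vartheta_0}-\frac Cn .
\]
As $K$ is Lipschitz and non-decreasing in $\chi$, \eqref{tied} then gives
\[
Y_{\vartheta_1}-Y_{\vartheta_0}\ge-C/n-C|\xi_{\vartheta_1}-\xi_{\vartheta_0}| .
\]
In all cases $|Y_{\vartheta_1}-Y_{\vartheta_0}|\le2\delta$. Since $M$ is a martingale, we conclude that
\[
\EE^\QQ\big[|M_{t_{n+1}}-M_\vartheta|\,\big|\cF_\vartheta\big]=2\,\EE^\QQ\big[(M_{t_{n+1}}-M_\vartheta)^-\big|\cF_\vartheta\big]\le C/n .
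\]

This bounds the $\mathrm{BMO}_1$ norm of $M$ on $[t_n,t_{n+1}]$. For continuous martingales, the $\mathrm{BMO}_1$ and $\mathrm{BMO}_2$ norms are equivalent with universal constants \cite[Corollary 2.1]{Kaz94}. So $\EE^\QQ[(M_{t_{n+1}}-M_\vartheta)^2|\cF_\vartheta]\le C/n^2$ for all such $\vartheta$. Take $\vartheta=(\rho_0\vee t_n)\wedge t_{n+1}$. Then $M_\vartheta=M_{t_n}$ and $\{\vartheta<t_{n+1}\}\subset E$, whence
\[
\EE^\QQ[M_T^2]=\sum_{n\ge n_0}\EE^\QQ\big[(M_{t_{n+1}}-M_{t_n})^2\big]\le\frac{C}{n_0}\,\QQ(E).
\]
Moreover, $\EE^\QQ|\xi_{\rho_1}-\xi_{\rho_0}|^2\le Cn_0^{-3}\QQ(E)$ and $|Y_{\rho_1}-Y_{\rho_0}-M_T|\le Cn_0^{-3}\one_E$. Now \eqref{leave} gives $\delta^2\QQ(E)\le Cn_0^{-1}\QQ(E)$, with $C$ independent of $n_0$. For large $n_0$ this forces $\QQ(E)=0$.
\end{proof}

\subsection{Proof of the main result}
With $m$ as in Lemma \ref{l:edge}, define
\[
\ell(z):=U'\big(m(s)+g(z)\big)=\lim_{\delta\downarrow0}\ \esssup_{\{|\xi_T-z|<\delta\}}Y_T\in[0,\infty].
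\]
The second equality follows from \eqref{dyn} and the continuity of $g$. The function $\ell$ is upper semicontinuous. We shall show that $\ell(\gamma)e^G$ is constant along traded curves on which it is finite.

\begin{lemma}\label{l:push}
Let $\gamma$ be a traded curve with $\ell(\gamma(1))e^{G(1)}<\ell(\gamma(0))<l<\infty$. Then, for every $t_*<T$, the process $(\xi,Y)$ visits any given neighbourhood of
\[
\big\{\big(\gamma(\theta),\,le^{-G(\theta)}\big):\ 0\le\theta\le1\big\}
\]
during $[t_*,T]$ with positive probability.
\end{lemma}

\begin{proof}
We may assume that the control $a$ is bounded. Choose $l_1,l_2$ with
\[
\ell(\gamma(1))e^{G(1)}<l_1<l_2<\ell(\gamma(0)).
\]
For small $\delta$, the definition of $\ell$ gives $Y_TZ_t/Z_T\le l_1$ a.s.\ on $\Omega_\delta$. For small $\delta'$ and $t$ close to $T$, the event $\{|\xi_t-\gamma(0)|<\delta',\ l_2<Y_t<l\}$ has positive probability, by path continuity. We work on this event.

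Under $\QQ^{a,t}$, the process $YZ_t/Z$, stopped when it reaches $l$, is a bounded martingale on $[t,T]$. Let $E$ be the event that it reaches $l$. By \eqref{steer},
\[
l_2<Y_t\le l_1+l\eps+l\,\QQ^{a,t}(E\cap\Omega_\delta|\cF_t).
\]
So $E\cap\Omega_\delta$ has positive probability for $t$ close to $T$. On this event, at the hitting time $t+\theta\tau$, we have $|\xi-\gamma(\theta)|+|\log Y-\log l+G(\theta)|<\delta$.
\end{proof}

\begin{proposition}\label{p:local}
If $0<\ell(z_0)<\infty$, then there is $r_0>0$ such that every traded curve from $z_0$ of length at most $r_0$ satisfies $\ell(\gamma(1))e^{G(1)}\ge\ell(z_0)$.
\end{proposition}

\begin{proof}
Suppose first that $m(z_0)>0$. For some $\delta>0$, $X_T\ge2\delta$ a.s.\ on $\{|\xi_T-z_0|<2\delta\}$. As $X$ is a $\QQ$-supermartingale, $X_t\ge\delta$ whenever $t$ is close to $T$ and $|\xi_t-z_0|<\delta$. By Lemma \ref{l:crude}, $Y_t$ is then bounded by a constant. A curve that stays within $\delta/2$ of $z_0$ and violates the inequality would contradict Lemma \ref{l:push} for large $l$.

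Now let $m(z_0)=0$, so that $g(z_0)>0$. Take $R,\kappa,K,r$ as in the previous subsection and put $r_0:=r/2$. Suppose that a traded curve $\gamma$ from $z_0$ of length at most $r_0$ violates the inequality. By \eqref{choice}, it stays within $R/4$ of $z_0$. There are two cases.

\vspace{1mm}
\emph{Case 1: $m(z_1)>0$ for some point $z_1$ of $\gamma$.} For some $\delta>0$, $X_T\ge\delta$ a.s.\ on $\{|\xi_T-z_1|<\delta\}$. Each point $z$ of $\gamma$ is joined to $z_1$ by a traded control with $|a|\le r/2$. By \eqref{steer}, $\QQ^{a,t}(X_T\ge\delta|\cF_t)\ge1-\eps$ when $\xi_t$ is near $z$ and $t$ is close to $T$. Lemma \ref{l:poor} then excludes $\chi_t\ge r$. By compactness of $\gamma$ and path continuity, almost surely $\chi_t\le r$ for all $t$ close to $T$ at which $\xi_t$ lies in a fixed neighbourhood of $\gamma$. At those times $Y_t$ is bounded by a constant, by \eqref{upper}. This contradicts Lemma \ref{l:push} for large $l$.

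\vspace{1mm}
\emph{Case 2: $m=0$ along $\gamma$.} Then $J:=\ell(\gamma)e^G=\kappa(\gamma)e^G$ is continuous, and $J(1)<J(0)$. Choose $J(1)<l'<l<J(0)$, and let $\theta_1$ be the last parameter with $J=l'$. For $\theta\in[\theta_1,1]$,
\[
\kappa(\gamma(\theta))<le^{-G(\theta)}<\kappa(z_0)e^{-G(\theta)}\le K(r,\gamma(\theta)).
\]
The last inequality comes from running $\gamma$ backwards to $z_0$. Hence the set of points $(\gamma(\theta),le^{-G(\theta)})$, $\theta\in[\theta_1,1]$, has a compact neighbourhood $\cK\subset\cO$. Apply Lemma \ref{l:push} to the arc $\gamma|_{[\theta_1,1]}$ and the level $le^{-G(\theta_1)}$. For every $t_*<T$, it shows that $\cK$ is visited during $[t_*,T]$ with positive probability. This contradicts Proposition \ref{p:band}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
Let $\gamma$ be a traded curve on which $\ell<\infty$, and put $J:=\ell(\gamma)e^G$. For $l>0$, the set $\{J\ge l\}$ is closed, by upper semicontinuity. It is open in $[0,1]$, by Proposition \ref{p:local} applied to short arcs in both directions. Therefore
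\begin{equation}\label{const}
\ell(\gamma)e^G\ \text{ is constant.}
\end{equation}

We claim that $m$ is finite and continuous on $A$. Let $s\in A$ and choose $\eta$ with $g(s,\eta)>0$. For $s'$ near $s$, the feedback control $a=\sigma(\gamma)^{-1}(s'-s)$ defines a traded curve from $(s,\eta)$ to a point with first component $s'$. Its length is $O(|s'-s|)$, so it stays in $\{g>0\}$ and \eqref{const} applies. Since $m(s')<\infty$ for some such $s'$, we get $\ell(s,\eta)>0$, that is, $m(s)<\infty$. Moreover,
\[
m(s')=I\big(\ell(s,\eta)e^{-G(1)}\big)-g(\gamma(1))\longrightarrow m(s)\qquad\text{as }s'\to s .
\]

Put $f:=m-\varphi_*$ on $A$. Then $F=m+g$ is continuous and non-negative, and $\ell=U'(F)$. Along a traded curve in $A\times\RR^k$ starting in $\{F>0\}$, \eqref{const} holds before the first zero of $F$. It bounds $F$ away from zero, so there is no such zero, and \eqref{transport} follows.\hfill$\square$

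\section{Proofs of Theorems \ref{thm:failure} and \ref{thm:sharp}}

\subsection{Proof of Theorem \ref{thm:failure}}
If (iii) holds, then $X_T=\hc>0$, which is (ii). If (ii) holds, the non-negative continuous $\QQ$-supermartingale $X$ never vanishes. The stopping times in Proposition \ref{p:deflator} are then eventually equal to $T$, which gives (i).

Suppose that (i) holds and (iii) fails, so that $A\ne\emptyset$. Take $f$ and $F$ from Theorem \ref{thm:main} and put $\lambda_0:=\inf|\lambda|$. We use the flow of
\begin{equation}\label{flow}
\dot\gamma=\Sigma(\gamma)\binom{\lambda(\gamma)}{0},
\end{equation}
whose arcs are traded curves with $G(\theta)\ge\lambda_0^2\theta$.

\vspace{1mm}
\emph{Case} (a). Here $A=\RR^d$ and $f\ge-\inf\varphi$. So $F^*:=\inf f+\sup\varphi$ is finite and positive. For $\delta\in(0,F^*)$, choose $\eta'$ and $s''$ with $\varphi(\eta')>\sup\varphi-\delta$ and $f(s'')<\inf f+\delta$. The time-one map of \eqref{flow} is continuous and differs from the identity by a bounded function. By Brouwer's theorem, there is $s'$ such that the flow line from $(s',\eta')$ has first component $s''$ at time one. For this curve, $F(\gamma(0))>F^*-\delta$ and $F(\gamma(1))<F^*+\delta$. By \eqref{transport},
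\[
U'(F^*+\delta)\le U'(F^*-\delta)\,e^{-\lambda_0^2},
\]
which is false for small $\delta$.

\vspace{1mm}
\emph{Case} (b). Let $s\in A$. The function $F(s,\cdot)$ is continuous, non-negative and not constant, so there are $\eta_1,\eta_2$ with $F(s,\eta_1)>F(s,\eta_2)>0$. Put $l_i:=U'(F(s,\eta_i))$, so that $l_1<l_2$. The flow lines $\gamma_1,\gamma_2$ from $(s,\eta_1),(s,\eta_2)$, defined on $[0,\infty)$, have the same first component and the same gain. As long as this component is in $A$, we have $F(\gamma_i)=I(l_ie^{-G})$, and therefore
\[
\varphi(\gamma_1)-\varphi(\gamma_2)=I(l_1e^{-G})-I(l_2e^{-G})>0 .
\]
By continuity this would still hold at a first exit time from $A$, so there is no exit. As $\theta\to\infty$, both $F(\gamma_i(\theta))$ tend to infinity, and their difference is at most $2\|\varphi\|_\infty$. The ratio $U'(F(\gamma_1))/U'(F(\gamma_2))$ must then tend to $1$. But it equals $l_1/l_2<1$. This proves the equivalence.

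\vspace{1mm}
Now let $\varphi$ depend on $\eta$. Then $\hQ$ is not representable, so $\hQ^s\ne0$. Since $V$ is decreasing, Proposition \ref{p:app} provides a second minimizer $Q'\ne\hQ$ of \eqref{dual} for the same $y$. Choose an event $E$ with $Q'(E)\ne\hQ(E)$. Any convex combination $Q$ of $\hQ$ and $Q'$ is again a minimizer. If $H$ is admissible, $n\in\RR$, and $c:=x+(H\cdot S)_T+e_T+n(\one_E-Q(E))$ is positive, then
\[
\EE[U(c)]\le\EE\Big[V\Big(y\frac{dQ^r}{d\PP}\Big)\Big]+y\langle Q,c\rangle\le v(y)+xy=u(x).
\]
So every number between $\hQ(E)$ and $Q'(E)$ is a Davis price of $\one_E$; compare \cite[Theorem 5.2]{LSZ20}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:sharp}}
The last statement follows from the first and from Theorem \ref{thm:failure}(a). So suppose that Assumption \ref{a:poly} fails. Then there are $x_n\downarrow0$ with $U'(2x_n)\ge x_n^{-n}$. Let $Y$ be as in Proposition \ref{p:deflator}. For $w>0$ put
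\[
h_t(w):=\EE\big[U'\big(w+g(W_T)\big)\big|\cF_t\big].
\]
This Gaussian integral is continuous and strictly decreasing in $w$, with limit $0$ at infinity. The function $g$ is locally Lipschitz and vanishes at some point $\eta_*$. Hence, for $t<T$ and $w\le1$,
\begin{equation}\label{gauss}
h_t(w)\ge U'(2w)\,\PP\big(g(W_T)\le w\big|\cF_t\big)\ge C^{-1}U'(2w)\,w^k\exp\Big(-\frac{(|W_t-\eta_*|+1)^2}{2\tau}\Big).
\end{equation}
In particular, $h_t(0+)=\infty$. On $\{X_t=0\}$ we have $X_T=0$, and so $Y_t\ge h_t(0+)$. This event is therefore null. Since zero is absorbing for $X$, we get $X>0$ on $[0,T)$. By Proposition \ref{p:deflator}, $Y$ is a continuous local martingale on $[0,T)$.

As $\cF_{T-}=\cF_T$, we have $\EE[Y_T|\cF_t]\to Y_T$, and thus $Y_{T-}\ge Y_T$. It remains to prove the opposite inequality. Then $Y$ is continuous on $[0,T]$, and stopping it at high levels gives bounded martingales on $[0,T]$.

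Fix $\delta\in(0,1)$ and $t<T$. Let $w=w_t$ be the $\cF_t$-measurable solution of $h_t(w)=(1-\delta)Y_t$. Put $\Gamma:=U'(w+g(W_T))$ and $E:=\{Z_T<(1-\delta)Z_t\}$. Since $U'$ is decreasing, $(X_T-w)Y_T\le(X_T-w)\Gamma$. If $X_T>1$, we also have $(X_T-w)Y_T\le CX_T^q$, by \eqref{ae}. Using the second bound on $E\cap\{X_T>1\}$ and the first elsewhere, we find
\begin{equation}\label{mono}
(X_T-w)Y_T\le\frac{X_T\Gamma Z_T}{(1-\delta)Z_t}-w\Gamma+\one_E\big((1+w)\Gamma+CX_T^q\big).
\end{equation}

On $[t,T]$, the process $h(w)$ is an integral with respect to $W$ alone. This has two consequences. First, $Xh(w)Z$ is a non-negative local martingale, so the first term on the right of \eqref{mono} has conditional expectation at most $X_tY_t$. Second, $B$ remains a Brownian motion under the measure with density $\Gamma/h_t(w)$. As $\lambda$ is bounded, the conditional probability of $E$ is exponentially small in $1/\tau$, under this measure as well as under $\PP$.

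Now take conditional expectations in \eqref{mono}, and use \eqref{holder} and $\EE[X_TY_T|\cF_t]=X_tY_t$. The terms $X_tY_t$ cancel. After division by $w$ we obtain, with $C,c_1>0$ depending on $\delta$,
\begin{equation}\label{nojump}
(1-\delta)Y_t\le\EE[Y_T|\cF_t]+C\Big(Y_t+\frac{Y_t+X_t^q}{w_t}\Big)e^{-c_1/\tau}.
\end{equation}

For large $n$, define $t_n$ by $e^{-c_1/(T-t_n)}=x_n^2$. By \eqref{gauss}, $h_{t_n}(x_n)\ge C^{-1}x_n^{-n+k+\Theta}$, where $\Theta:=\sup_t(|W_t-\eta_*|+1)^2/c_1$ is finite. This lower bound tends to infinity, while $Y$ has bounded paths. So, almost surely, $w_{t_n}\ge x_n$ for all large $n$. Along $t_n$ the last term in \eqref{nojump} tends to zero, and $(1-\delta)Y_{T-}\le Y_T$. Let $\delta\downarrow0$.\hfill$\square$

\begin{remark}\label{r:jump}
In the example of Remark \ref{r:gly}, $g$ vanishes on a half-line, so again $h_t(0+)=\infty$. As above, $Y$ is a continuous local martingale on $[0,T)$ with $Y_{T-}\ge Y_T$. Theorem \ref{thm:failure} therefore gives $\PP(Y_T<Y_{T-})>0$.
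\end{remark}

\section{Appendix: a result on $(L^\infty)^*$}

\noindent The approximation used below is due to \cite[Proposition 3.1]{GLY16}, and does not depend on the main theorem of that paper. We include its short proof.

\begin{proposition}\label{p:app}
If $Q\in\cD$ and $Q^s\ne0$, then there is $Q'\in\cD\setminus\{Q\}$ with $(Q')^r\ge Q^r$ and $\langle Q',e_T\rangle=\langle Q,e_T\rangle$.
\end{proposition}

\begin{proof}
By the superreplication theorem \cite{DS94}, a bounded claim with non-positive expectation under all of $\cM$ is dominated by an admissible integral. By separation, the weak-star compact set $\cD$ is thus the weak-star closure of $\cM$.

Choose events $E_n$ with $\PP(E_n)\to1$ and $Q^s(E_n)=0$. The pair $(\one_{E_n}dQ^r/d\PP,\langle Q,e_T\rangle)$ lies in the weak closure of the convex set
\[
\big\{\big(\one_{E_n}\,d\widetilde\QQ/d\PP,\ \EE^{\widetilde\QQ}[e_T]\big):\ \widetilde\QQ\in\cM\big\}\subset L^1\times\RR,
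\]
and hence in its norm closure. So there are $\QQ^n\in\cM$ with $d\QQ^n/d\PP\to dQ^r/d\PP$ in probability and $\EE^{\QQ^n}[e_T]\to\langle Q,e_T\rangle$.

Every weak-star cluster point $Q'$ of this sequence satisfies $\langle Q',e_T\rangle=\langle Q,e_T\rangle$. By Fatou's lemma $Q'\ge Q^r$, and hence $(Q')^r\ge Q^r$. If no cluster point differed from $Q$, compactness would give $\QQ^n(E)\to Q(E)$ for every event $E$. By the Vitali--Hahn--Saks theorem, $Q$ would then be countably additive.
\end{proof}

\end{document}
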